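\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ag}{\mathbb{A}^1/\mathbb{G}_m}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\ti}{\tilde{\imath}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Coht}{2Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sph}{Sph}
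\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}

\title{Parabolic structures and 3d mirror symmetry for root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garg--Li--Okitani showed that the 3d mirror symmetry equivalence of Gammage--Hilburn--Mazel-Gee takes their two categorical $n$th root stack functors to the pushforward of perverse schobers along $z\mapsto z^n$. We give a short proof of this theorem. We write down the comparison functor from the $t$-adic filtration of $k[t]/t^n$, and show that it is an equivalence by a calculation with graded $k[t]$-modules. One calculation treats both root stack functors, and no base change or reconstruction theorem for semiorthogonal decompositions is needed. The resulting identification is natural, and holds over any commutative ring.
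\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper gives a direct proof of the main theorem of Garg--Li--Okitani \cite{GLO}, which computes the mirror of the root stack construction. The proof has two parts. Section~\ref{sect:sides} is formal: it places the input and the output of either root stack functor inside one module category. Section~\ref{sect:mirror} compares them there, using only graded modules over $k[t]$.

In Section~\ref{subsect:msintro} we state the theorem and recall its original proof. In Section~\ref{subsect:parintro} we explain our argument and where its ingredients come from.

\subsection{3d mirror symmetry}\label{subsect:msintro}
Gammage, Hilburn, and Mazel-Gee \cite{GHMG} constructed an equivalence
\[\Sph(\st)\simeq\Coht(\ag).\]
The A-side consists of spherical functors $F\colon\Phi\to\Psi$, that is, perverse schobers on $(\mathbb{C},0)$. The B-side consists of modules over a convolution category of coherent sheaves.

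The paper \cite{GLO} attaches operations on both sides to an integer $n\ge1$. On the B-side, the $n$th power map of $\ag$ has two pullbacks, the root stack functors $\sqrt[n,*]{-}$ and $\sqrt[n,!]{-}$. They are given by tensor product and by Hom with a bimodule. On the A-side, the $n$th power pushforward replaces $F$ by a functor $F'\colon\Phi'\to\Psi^{\oplus n}$. Here $\Phi'$ is the category of diagrams
\[[\varphi;\ F\varphi\to\psi_1\to\dots\to\psi_{n-1}],\]
and $F'$ records the successive fibers. The category $\Phi'$ is a term of the relative Waldhausen S-construction \cite{DKSS}, and $F'$ appears in Christ's local model for perverse schobers \cite[Section 3]{christ}.

\begin{thm}[Theorem~\ref{thm:main}]
Over any commutative ring, mirror symmetry identifies each of $\sqrt[n,*]{\mc{C}}$ and $\sqrt[n,!]{\mc{C}}$ with the $n$th power pushforward of the spherical functor of $\mc{C}$, naturally in $\mc{C}\in\Coht(\ag)$.
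\end{thm}

In characteristic zero and on the level of objects, this is \cite[Theorem 6.5.1]{GLO}. The extension to all characteristics is anticipated in \cite[Section 1.4]{GLO}.

The original proof finds a semiorthogonal decomposition (SOD) of the bimodule. It uses an extension of the integral transform theorem of \cite{BZNP} to Deligne--Mumford stacks, a base change theorem for SODs of module categories, and a theorem reconstructing a category from its gluing functors. The spherical functor must then be computed in terms of the SOD; the details of this step are omitted in \cite[Proposition 6.5.7]{GLO}. Finally, a dual argument is outlined for $\sqrt[n,!]{-}$. We use none of these steps.

\subsection{Parabolic structures universally}\label{subsect:parintro}
Let $E$ be a vector bundle on a root stack, let $e$ be the map to the coarse space, and let $t$ be the tautological root of the divisor. The restriction of $e_*E$ to the divisor is $e_*(E/t^n)$, so it has a flag of quotients
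\[e_*(E/t^n)\to e_*(E/t^{n-1})\to\dots\to e_*(E/t).\]
This is the parabolic structure of Mehta--Seshadri \cite{MS}, which was related to orbifolds and root stacks by Biswas \cite{biswas}, Borne \cite{borne}, and Borne--Vistoli \cite{BV}. We observe that it is also an object of $\Phi'$, and that its successive fibers are the weight components of $E/t$. Taking this as the comparison functor makes compatibility with $F'$ immediate. Since the flag is given by coherent kernels, it makes sense in any module over a suitable convolution category, and both root stack functors come from such modules.

To show that the comparison functor is an equivalence, we match generators in the manner of Beilinson \cite{beilinson}. Up to twist and shift, the generators are the components of the SOD of a root stack found by Ishii--Ueda \cite{IU}, Bergh--Lunts--Schn\"urer \cite{BLS}, and Bodzenta--Donovan \cite{BD}. Our functors $R_j$ are the projection functors of \cite[Theorem 5.4.5]{GLO}. Handling an SOD through a filtration of the identity kernel is an idea we take from Kuznetsov \cite{kuznetsov}. We prove what we need about these functors directly. The only external theorem in the argument is the dictionary between kernels and linear functors (Theorem~\ref{thm:bzfn}).

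\subsection{Conventions}
We fix a commutative ring $k$ and an integer $n\ge1$. The symbol $\equiv$ means congruence modulo $n$. Categories are $k$-linear stable $\infty$-categories, functors are exact, and all operations on sheaves and stacks are derived. Module categories lie in the 2-category $\st$ of small stable categories; the proof is the same whether or not these are required to be idempotent complete. We say that a class of objects \emph{generates} a category if every object is obtained from it by finitely many shifts and cones.

We write $\Coh$ for pseudo-coherent complexes of finite Tor amplitude over $k$. If $k$ is a field, or is regular Noetherian, this is the bounded derived category of coherent sheaves. For other $k$ the Tor condition is what makes convolution well defined.

\section{Root stacks and spherical functors}\label{sect:sides}

In this section we recall the two sides of the theorem and put each in a convenient form.

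\subsection{Kernels over \texorpdfstring{$\ag$}{A1/Gm}}
Let $Y$ and $\tY$ be copies of $\ag$, with coordinates $x$ and $t$. Let $P$ and $\tP$ be their origins, which are copies of $\mathrm{pt}/\Gm$. The $n$th power map $x=t^n$ gives a commutative square
\[\begin{tikzcd}
\tP \arrow[r,"\ti"] \arrow[d,"h"'] & \tY \arrow[d,"e"]\\
P \arrow[r,"i"'] & Y.
\end{tikzcd}\]
Put $X=Y\sqcup P$, $\tX=\tY\sqcup\tP$, and $W=X\sqcup\tX$.

Give $t$ degree $1$ and $x$ degree $n$. Then $\QC(\tY)$ and $\QC(\tP)$ consist of $\Z$-graded modules over $k[t]$ and $k$, while $\QC(Y)$ and $\QC(P)$ consist of $n\Z$-graded modules over $k[x]$ and $k$. Pullbacks are extensions of scalars, and $e_*$ and $h_*$ keep the degrees divisible by $n$. We write $M_d$ for the degree $d$ part of $M$, and define twists by $(M\tw{a})_d=M_{d-a}$. There are $\QC(Y)$-linear adjunctions
\begin{equation}\label{eqn:adj}
e^*\dashv e_*,\qquad h^*\dashv h_*,\qquad \ti_*\tw{-1}[-1]\dashv\ti^*.
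\end{equation}
The first two are linear by the projection formula, and their units are invertible. The third is duality for the divisor $\tP$: the resolution $k[t]\tw{1}\to k[t]$ of $k$ gives $\Hom_{k[t]}(k,-)\simeq\ti^*\tw{-1}[-1]$. The same resolution shows that the unit of the third adjunction has cofiber $\tw{-1}[-1]$.

Recall that a stack is \emph{perfect} if it has affine diagonal and $\QC=\Ind\Perf$. The descriptions above show that our stacks are perfect over any $k$, since the twists of $\OO$ are compact generators.

\begin{thm}[{\cite[Theorem 1.2(2) and Section 1.4]{BZFN}}]\label{thm:bzfn}
For maps of perfect stacks $U\to Y\leftarrow V$, the assignment $K\mapsto p_{U,*}(K\otimes p_V^*-)$ is an equivalence from $\QC(U\times_YV)$ to the category of colimit-preserving $\QC(Y)$-linear functors $\QC(V)\to\QC(U)$. It takes convolution to composition.
\end{thm}

We identify kernels with functors from now on, and set
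\[\mc{B}:=\Coh(W\times_YW).\]
This is closed under convolution for the usual reason, that $W$ is smooth over $k$ and proper over $Y$. (Explicitly, a kernel is a graded bimodule over two of the rings $k[x],k[t],k$. It is coherent exactly when it is perfect over either one, and a convolution is a summand of a tensor product of bimodules.) So $\mc{B}$ is a full monoidal subcategory of the linear endofunctors of $\QC(W)$. It contains the twists and the pullbacks and pushforwards along $e,h,i,\ti$, as their kernels are line bundles pushed forward along finite maps.

The unit of $\mc{B}$ is a sum of orthogonal idempotents $1_Y\oplus1_P\oplus1_{\tY}\oplus1_{\tP}$. Hence a left $\mc{B}$-module $\mc{D}$ is the direct sum of four categories $\mc{D}_U:=1_U\mc{D}$. A coherent kernel on $U\times_YV$ acts as a functor $\mc{D}_V\to\mc{D}_U$, which we denote by the same symbol.

\begin{lem}\label{lem:transfer}
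Let $\mc{D}$ be a $\mc{B}$-module.
\begin{enumerate}
\item Fiber sequences and $\QC(Y)$-linear adjunctions of functors in $\mc{B}$ induce fiber sequences and adjunctions on $\mc{D}$.
\item An object of $\mc{B}$ that acts by zero on graded modules acts by zero on $\mc{D}$. A morphism of $\mc{B}$ that acts invertibly on graded modules acts invertibly on $\mc{D}$.
\end{enumerate}
\end{lem}
\begin{proof}
Units, counits, and the triangle identities lie in $\mc{B}$ because it is a full subcategory. The action is exact and monoidal, which gives (1). Invertibility of a linear natural transformation can be checked objectwise. So the object in (2) is already zero in $\mc{B}$, and the morphism is already invertible in $\mc{B}$.
\end{proof}

\subsection{B-side: one module for input and output}
Let $\mc{A}=\Coh(X\times_YX)=1_X\mc{B}1_X$, so that $\Coht(\ag)$ is the 2-category of left $\mc{A}$-modules. Let $\tA=\Coh(\tX\times_{\tY}\tX)$ be the corresponding category for $\tY$. Restricting linearity from $\QC(\tY)$ to $\QC(Y)$ gives a monoidal functor $\tA\to1_{\tX}\mc{B}1_{\tX}$. On kernels it is pushforward along the finite map $\tX\times_{\tY}\tX\to\tX\times_Y\tX$. It takes $1_{\tY}$, $1_{\tP}$, and $\ti^*$ to the objects of $\mc{B}$ with the same names.

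The equivalence of \cite[Theorem B]{GHMG} sends an $\mc{A}$-module $\mc{C}$ to the spherical functor
\begin{equation}\label{eqn:mirror}
i^*\colon\mc{C}_Y\to\mc{C}_P,
\end{equation}
and likewise an $\tA$-module to its functor $\ti^*$. Indeed, as recalled in \cite[Section 6.5]{GLO}, the spherical functor is obtained by applying $\Hom_{\mc{A}}(-,\mc{C})$ to the pushforward $\mc{A}1_P=\Coh(X\times_YP)\to\Coh(X\times_YY)=\mc{A}1_Y$. Since $\mc{A}=\mc{A}1_Y\oplus\mc{A}1_P$, evaluation at $1_U$ identifies $\Hom_{\mc{A}}(\mc{A}1_U,\mc{C})$ with $\mc{C}_U$. The pushforward sends $1_P$ to $\OO_{P\times_YY}$, which is the kernel of $i^*$.

\begin{defn}[{\cite[Sections 6.2 and 6.3]{GLO}}]
The \emph{root stack functors} send an $\mc{A}$-module $\mc{C}$ to the $\tA$-modules
\[\sqrt[n,*]{\mc{C}}:=\Coh(\tX\times_YX)\otimes_{\mc{A}}\mc{C},\qquad
\sqrt[n,!]{\mc{C}}:=\Hom_{\mc{A}}(\Coh(X\times_Y\tX),\mc{C}).\]
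Here $\tA$ acts by convolution on the factor $\tX$, that is, through $\mc{B}$.
\end{defn}

\begin{lem}\label{lem:module}
For $?\in\{*,!\}$ there is a $\mc{B}$-module $\mc{D}^?$, functorial in $\mc{C}$, such that $1_X\mc{D}^?\simeq\mc{C}$ as an $\mc{A}$-module and $1_{\tX}\mc{D}^?\simeq\sqrt[n,?]{\mc{C}}$ as an $\tA$-module.
\end{lem}
\begin{proof}
Take
\[\mc{D}^*:=\Coh(W\times_YX)\otimes_{\mc{A}}\mc{C},\qquad
\mc{D}^!:=\Hom_{\mc{A}}(\Coh(X\times_YW),\mc{C}),\]
with $\mc{B}$ acting on the factor $W$. The decomposition $W=X\sqcup\tX$ splits the two bimodules as $\mc{A}\oplus\Coh(\tX\times_YX)$ and $\mc{A}\oplus\Coh(X\times_Y\tX)$. Now use $\mc{A}\otimes_{\mc{A}}\mc{C}\simeq\mc{C}\simeq\Hom_{\mc{A}}(\mc{A},\mc{C})$.
\end{proof}

This is the only point at which the two root stack functors are treated separately.

\subsection{A-side: the pushforward and its generators}
\begin{defn}[{\cite[Definition 6.4.1]{GLO}}]
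The \emph{$n$th power pushforward} of $F\colon\Phi\to\Psi$ is the functor $F'\colon\Phi'\to\Psi^{\oplus n}$ defined as follows. The category $\Phi'=\Phi\times_\Psi\Fun([n-1],\Psi)$ consists of diagrams
\[s=[\varphi;\ F\varphi=\psi_0\to\psi_1\to\dots\to\psi_{n-1}].\]
With the convention $\psi_n=0$, we set $F's=\big(\fib(\psi_j\to\psi_{j+1})\big)_{0\le j\le n-1}$.
\end{defn}

Put $r_0s=\varphi$, and $r_js=\fib(\psi_j\to\psi_{j+1})$ for $1\le j\le n-1$.

\begin{lem}\label{lem:aside}
\leavevmode
\begin{enumerate}
\item Each $r_j$ has a fully faithful left adjoint $\ell_j$.
\item The essential image of $\ell_0$ consists of the diagrams in which $\psi_0\to\dots\to\psi_{n-1}$ are all invertible. For $j\ge1$, the essential image of $\ell_j$ consists of the diagrams with $\varphi=0$ and $\psi_l=0$ for $l\neq j$.
\item The images of $\ell_0,\dots,\ell_{n-1}$ generate $\Phi'$.
\end{enumerate}
\end{lem}
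\begin{proof}
The diagram $\ell_0v=[v;Fv=\dots=Fv]$ corepresents $s\mapsto\Hom(v,\varphi)$. For $j\ge1$ and $v\in\Psi$, let $\lambda_jv=[0;0\to\dots\to0\to v=\dots=v]$, with the first $v$ in position $j$, and let $\lambda_nv=0$. Then $\lambda_jv$ corepresents $s\mapsto\Hom(v,\psi_j)$. So $\ell_jv=\cofib(\lambda_{j+1}v\to\lambda_jv)$ corepresents $s\mapsto\Hom(v,r_js)$. This diagram is $v$ in position $j$ and zero elsewhere. All the units are the identity of $v$, and the counit $\ell_jr_js\to s$ is invertible exactly for the diagrams listed in (2). This proves (1) and (2).

For (3), replace $s$ by the cofiber of the counit for $j=0$, and then for $j=n-1,\dots,1$ in turn. The first step kills $\varphi$ and $\psi_0$. When we reach step $j$ we have $\psi_{j+1}=0$, so this step kills $\psi_j$ and changes nothing else. We end at zero.
\end{proof}

\section{Mirror symmetry}\label{sect:mirror}

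In this section we state the main theorem, construct the functors that appear in it, and show that they are equivalences.

\subsection{The comparison functor}
\begin{thm}\label{thm:main}
Let $\mc{C}$ be an $\mc{A}$-module with spherical functor $F\colon\Phi\to\Psi$. For $?\in\{*,!\}$, let $\tilde F\colon\tilde\Phi\to\tilde\Psi$ be the spherical functor of $\sqrt[n,?]{\mc{C}}$. There is a commutative square, natural in $\mc{C}$,
\[\begin{tikzcd}
\tilde\Phi \arrow[r,"\tilde F"] \arrow[d,"\Theta"'] & \tilde\Psi \arrow[d,"\Xi"]\\
\Phi' \arrow[r,"F'"'] & \Psi^{\oplus n}
\end{tikzcd}\]
in which $\Theta$ and $\Xi$ are equivalences. In particular, $\tilde F$ and $F'$ are equivalent in $\Sph(\st)$.
\end{thm}

We work with an arbitrary $\mc{B}$-module $\mc{D}$. Until the proof of the theorem, $F$ denotes $i^*\colon\mc{D}_Y\to\mc{D}_P$, and $F'\colon\Phi'\to\mc{D}_P^{\oplus n}$ is its $n$th power pushforward.

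Since $t^n$ is a nonzerodivisor, $P\times_Y\tY$ is the ordinary closed substack $\{t^n=0\}$ of $\tY$. For $0\le j\le n$, let $G_j\in\Coh(P\times_Y\tY)$ be the sheaf $\OO/t^{n-j}$. We have quotient maps
\[G_0\to G_1\to\dots\to G_{n-1}\to G_n=0.\]
By base change, $G_0\simeq i^*e_*$. The fiber of $G_j\to G_{j+1}$ is the sheaf $t^{n-1-j}\OO/t^{n-j}\OO\simeq\OO_{\tP}\tw{n-1-j}$. As a functor, this says that
\begin{equation}\label{eqn:Q}
\fib(G_j\to G_{j+1})\simeq Q_j:=h_*\tw{n-1-j}\ti^*\qquad(0\le j\le n-1).
\end{equation}

\begin{defn}
We define $\Theta\colon\mc{D}_{\tY}\to\Phi'$ and $\Xi\colon\mc{D}_{\tP}\to\mc{D}_P^{\oplus n}$ by
\[\Theta E=[e_*E;\ Fe_*E\simeq G_0E\to G_1E\to\dots\to G_{n-1}E],\qquad
\Xi V=\big(h_*(V\tw{n-1-j})\big)_{0\le j\le n-1}.\]
\end{defn}

\begin{prop}\label{prop:square}
We have $F'\Theta\simeq\Xi\,\ti^*$, and $\Xi$ is an equivalence.
\end{prop}
\begin{proof}
The first claim is \eqref{eqn:Q}. By \eqref{eqn:adj}, $\Xi$ has the left adjoint $(V_j)\mapsto\bigoplus_j(h^*V_j)\tw{j+1-n}$. The counit and the matrix entries of the unit come from morphisms in $\mc{B}$. On graded modules, $\Xi$ sorts the degrees by their residue modulo $n$, so it is an equivalence. By Lemma~\ref{lem:transfer}, the unit and counit are invertible on $\mc{D}$ as well.
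\end{proof}

\subsection{A calculation with graded modules}
Put $R_0=e_*$, and $R_j=Q_j$ for $1\le j\le n-1$. By \eqref{eqn:Q} we have
\begin{equation}\label{eqn:R}
r_j\Theta\simeq R_j\qquad(0\le j\le n-1).
\end{equation}
The following is the B-side counterpart of Lemma~\ref{lem:aside}.

\begin{lem}\label{lem:bside}
The following hold for any $\mc{B}$-module $\mc{D}$.
\begin{enumerate}
\item Each $R_j$ has a fully faithful left adjoint $L_j$.
\item The functor $\Theta L_j$ takes values in the essential image of $\ell_j$.
\item The images of $L_0,\dots,L_{n-1}$ generate $\mc{D}_{\tY}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eqn:adj}, the left adjoints exist in $\mc{B}$ and are given by
\[L_0=e^*,\qquad L_j=\ti_*\tw{j-n}h^*[-1]\quad(1\le j\le n-1).\]
We reduce each claim to the vanishing of some objects of $\mc{B}$, which by Lemma~\ref{lem:transfer} can be checked on graded modules. For a graded $k[t]$-module $M$ and $d\in n\Z$, we have
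\begin{equation}\label{eqn:graded}
(G_lM)_d=\cofib\big(M_{d-n+l}\xrightarrow{t^{n-l}}M_d\big),\qquad
(Q_lM)_d=\cofib\big(M_{d-n+l}\xrightarrow{t}M_{d-n+l+1}\big).
\end{equation}
Note also that for $j\ge1$, the values of $L_j$ are concentrated in degrees $\equiv j$.

(1) The unit of $e^*\dashv e_*$ is invertible. For $j\ge1$, the description of the units in \eqref{eqn:adj} shows that the unit of $L_j\dashv R_j$ has cofiber $h_*\tw{-1}h^*[-1]$. This is zero because $n\ge j+1\ge2$.

(2) We use Lemma~\ref{lem:aside}(2). If $M=e^*N$, then $t\colon M_m\to M_{m+1}$ is invertible unless $m\equiv n-1$. So $Q_lL_0=0$ for $0\le l\le n-2$, which says that the arrows of $\Theta L_0$ are invertible. If $j\ge1$ and $M$ is concentrated in degrees $\equiv j$, then $e_*M=0$, and $G_lM=0$ for $l\ne j$ by \eqref{eqn:graded}. So $e_*L_j=0$, and $G_lL_j=0$ for $l\neq j$.

(3) Let $C_j=\cofib(L_jR_j\to\id)\in\mc{B}$. By (1) and the triangle identity, $R_jC_j=0$. We claim that
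\begin{equation}\label{eqn:vanish}
C_1C_2\cdots C_{n-1}C_0=0.
\end{equation}
Since $e_*C_0=0$, the values of $C_0$ vanish in degrees $\equiv n$. Now let $1\le j\le n-1$, and suppose that $M$ vanishes in degrees $\equiv j+1,\dots,n$. The map $M\to C_jM$ is invertible outside degrees $\equiv j$, so $C_jM$ also vanishes in degrees $\equiv j+1,\dots,n$. By \eqref{eqn:graded}, the equation $Q_jC_jM=0$ says that $t\colon(C_jM)_m\to(C_jM)_{m+1}$ is invertible for $m\equiv j$. Hence $C_jM$ vanishes in degrees $\equiv j$ too. Descending induction on $j$ gives \eqref{eqn:vanish}.

Thus every $E\in\mc{D}_{\tY}$ has a tower
\[E\to C_0E\to C_{n-1}C_0E\to\dots\to C_1\cdots C_{n-1}C_0E=0,\]
and the fiber of each map lies in the image of some $L_j$.
\end{proof}

\subsection{Matching the generators}
\begin{prop}\label{prop:theta}
The functor $\Theta\colon\mc{D}_{\tY}\to\Phi'$ is an equivalence.
\end{prop}
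\begin{proof}
Fix $j$ and an object $v$ in the source of $L_j$. By \eqref{eqn:R}, the unit $\eta\colon v\to R_jL_jv\simeq r_j\Theta L_jv$ is adjoint to a map
\[\mu\colon\ell_jv\to\Theta L_jv.\]
The units of $\ell_j\dashv r_j$ and $L_j\dashv R_j$ are both invertible, so $r_j\mu$ is invertible. By Lemma~\ref{lem:bside}(2), the source and target of $\mu$ lie in the essential image of $\ell_j$. On that image $r_j$ is an equivalence. Hence $\mu$ is invertible.

For any $E\in\mc{D}_{\tY}$, consider the maps of mapping spectra
\[\Hom(L_jv,E)\xrightarrow{\ \Theta\ }\Hom(\Theta L_jv,\Theta E)\xrightarrow[\sim]{\ -\circ\mu\ }\Hom(\ell_jv,\Theta E)\simeq\Hom(v,R_jE).\]
The composite sends $f$ to $R_jf\circ\eta$, so it is the adjunction equivalence for $L_j\dashv R_j$. Therefore the first map is an equivalence. The objects $L_jv$ generate $\mc{D}_{\tY}$ by Lemma~\ref{lem:bside}(3), so $\Theta$ is fully faithful. Its essential image is then closed under shifts and cones, and it contains every $\ell_jv$. By Lemma~\ref{lem:aside}(3), it is all of $\Phi'$.
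\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mc{D}=\mc{D}^?$ from Lemma~\ref{lem:module}. By \eqref{eqn:mirror}, $i^*\colon\mc{D}_Y\to\mc{D}_P$ is the spherical functor $F$ of $\mc{C}$, and $\ti^*\colon\mc{D}_{\tY}\to\mc{D}_{\tP}$ is the spherical functor $\tilde F$ of $\sqrt[n,?]{\mc{C}}$. Propositions~\ref{prop:square} and~\ref{prop:theta} give the required square.

The functors $\Theta$ and $\Xi$, and the equivalence $F'\Theta\simeq\Xi\,\ti^*$, are obtained by acting with fixed diagrams in $\mc{B}$. They are therefore natural in the $\mc{B}$-module $\mc{D}^?$, and hence in $\mc{C}$. Finally, an adjunction is determined by its left adjoint, so the square is an equivalence in $\Sph(\st)$.
\end{proof}

\begin{rem}
The theorem implies that $F'$ is spherical \cite[Lemma 3.8]{christ} and that $\sqrt[n,*]{\mc{C}}\simeq\sqrt[n,!]{\mc{C}}$ \cite[Proposition 6.3.3]{GLO}. Neither fact was used in the proof. The naturality above is that of functors valued in arrows of $\st$; we make no comparison with the 2-categorical pushforward of schobers announced in \cite[Remark 6.5.2]{GLO}.
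\end{rem}

\subsection{Large categories}
Propositions~\ref{prop:square} and~\ref{prop:theta} use only that $\mc{D}$ is a stable category with an exact action of $\mc{B}$. So Theorem~\ref{thm:main} also holds for presentable modules over $\Ind\mc{A}$. One replaces the bimodules in Lemma~\ref{lem:module} by their ind-completions, and takes tensor products and Homs in presentable categories.

\begin{thebibliography}{GHMG}

\bibitem[Bei]{beilinson} A.~Beilinson, \emph{Coherent sheaves on $\mathbb{P}^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem[BZFN]{BZFN} D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010). arXiv:0805.0157.

\bibitem[BZNP]{BZNP} D.~Ben-Zvi, D.~Nadler, and A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. \textbf{19} (2017).

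\bibitem[BLS]{BLS} D.~Bergh, V.~Lunts, and O.~Schn\"urer, \emph{Geometricity for derived categories of algebraic stacks}, Selecta Math. \textbf{22} (2016).

\bibitem[Bis]{biswas} I.~Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. \textbf{88} (1997).

\bibitem[BD]{BD} A.~Bodzenta and W.~Donovan, \emph{Root stacks and periodic decompositions}, Manuscripta Math. (2024). arXiv:2307.09888.

\bibitem[Bor]{borne} N.~Borne, \emph{Fibr\'es paraboliques et champ des racines}, Int. Math. Res. Not. (2007).

\bibitem[BV]{BV} N.~Borne and A.~Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. \textbf{231} (2012).

\bibitem[Chr]{christ} M.~Christ, \emph{Ginzburg algebras of triangulated surfaces and perverse schobers}, Forum Math. Sigma \textbf{10} (2022). arXiv:2101.01939.

\bibitem[DKSS]{DKSS} T.~Dyckerhoff, M.~Kapranov, V.~Schechtman, and Y.~Soibelman, \emph{Spherical adjunctions of stable $\infty$-categories and the relative S-construction}, Math. Z. \textbf{307} (2024).

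\bibitem[GHMG]{GHMG} B.~Gammage, J.~Hilburn, and A.~Mazel-Gee, \emph{Perverse schobers and 3d mirror symmetry}, arXiv:2202.06833.

\bibitem[GLO]{GLO} S.~Garg, R.~Li, and Y.~Okitani, \emph{GIT for root stacks and 3d mirror symmetry}, arXiv:2608.30350.

\bibitem[IU]{IU} A.~Ishii and K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. \textbf{67} (2015).

\bibitem[Kuz]{kuznetsov} A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. \textbf{147} (2011). arXiv:0711.1734.

\bibitem[MS]{MS} V.~B.~Mehta and C.~S.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. \textbf{248} (1980).

\end{thebibliography}
\end{document}
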